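\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Com}{\mathbf{Com}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Koszul duality and the little disks operads at a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An operad has good completion if operadic Koszul duality recovers each of its trivial algebras. The associative operad always has this property, and the spectral Lie operad has been announced to have it at every prime. We show that for the operads $\E_n$ with $2\le n\le\infty$ it is a characteristic zero phenomenon: it holds over all algebras over a connective ring spectrum $A$ precisely when $A$ is rational. For finite $n$ it fails already in $p$-complete spectra, at every prime $p$. The underlying reason is that these operads and the spectral Lie operad are not generated in bounded arity mod $p$, even up to equivariant retracts, although Cohen's calculation shows that the mod $p$ homology operations of $\E_n$-algebras are.
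\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An augmented ring can be completed in two ways. One can divide out longer and longer products, or one can resolve it by abelian objects in the manner of Bousfield--Kan \cite{BK}. Both constructions make sense for algebras over an operad $\cO$ in a stable $\infty$-category (see Harper--Hess \cite{HH}), where they give the \emph{nilcompletion} and the \emph{homological completion}. Each is the unit of a Koszul duality adjunction. The homological completion belongs to the adjunction of Francis--Gaitsgory \cite{FG}, whose target consists of ind-conilpotent divided power coalgebras. Heuts \cite{H} proved that the nilcompletion belongs to the adjunction whose target consists of all divided power coalgebras.

The two completions agree on all algebras as soon as every trivial algebra is nilcomplete \cite[Proposition 11.1]{H}. In that case $\cO$ is said to have \emph{good completion}. This is the property through which Heuts disproves the conjecture of Francis--Gaitsgory. It holds for the usual Koszul operads in characteristic zero \cite{GR,H} and for the associative operad in any setting \cite[Proposition 13.11]{H}. Brantner, Hahn, Heuts, and Yuan have announced it for the $p$-local spectral Lie operad \cite[Remark 13.2]{H}. Petersen, Roca i Lucio, and Yalin \cite{PRY} give criteria over a field and construct an operad for which it fails. The case of the little disks operads $\E_n$ is raised as a question in \cite[Section 13]{H}.

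Once a prime $p$ is fixed there is good reason to expect a positive answer. The operads $\E_n$ interpolate between the associative and the commutative operad and are closely tied to the Lie operad. Moreover, the mod $p$ homology of a free $\E_n$-algebra is generated by operations of arity at most $p$ \cite{Cohen}. We show that the expectation is wrong at every prime.

\begin{theorem*}[Theorems \ref{thm:spectra} and \ref{thm:rings}]
For $2\le n<\infty$, the operad $\E_n$ does not have good completion in $p$-local or $p$-complete spectra. For $2\le n\le\infty$ and a connective commutative ring spectrum $A$, the operad $\E_n$ has good completion over every commutative $A$-algebra if and only if $A$ is rational.
\end{theorem*}

The obstructions live in the homology of symmetric groups with twisted coefficients. For finite $n$ and for $n=\infty$ they are found by two different arguments. A third argument, using complex cobordism, produces the coefficients needed for finite $n$ inside the smash powers of an ordinary spectrum.

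\section{Main results}

We use the conventions of \cite{H}. Operads are nonunital and have the unit in arity $1$. We write $\E_n$ for the suspension spectrum of the little $n$-disks operad, and $\E_\infty=\Com$. We regard these as operads in any stable presentably symmetric monoidal $\infty$-category. Let $\tau_m\cO$ be the quotient of $\cO$ by the operations of arity $>m$. An $\cO$-algebra $X$ has a tower of approximations $t_mX=B(\tau_m\cO,\cO,X)$, and it is \emph{nilcomplete} if $X\to\varprojlim_m t_mX$ is an isomorphism.

\begin{theorem}\label{thm:spectra}
Let $p$ be a prime and $2\le n<\infty$. There is a $p$-local spectrum $X$ for which the map of $\E_n$-algebras
\[
\triv X\longrightarrow\varprojlim_m t_m\triv X
\]
is not an isomorphism mod $p$. Hence $\E_n$ does not have good completion in spectra, in $p$-local spectra, or in $p$-complete spectra. It also does not have good completion in the derived $\infty$-category of the ring $\F_p[x_1,x_2,\ldots]$.
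\end{theorem}

\begin{theorem}\label{thm:rings}
Let $2\le n\le\infty$ and let $A$ be a connective commutative ring spectrum. The following are equivalent:
\begin{itemize}
\item[(1)] The operad $\E_n$ has good completion in $\Mod_R$ for every commutative $A$-algebra $R$.
\item[(2)] The ring $A$ is rational.
\end{itemize}
Explicitly, if $\kappa$ is a field of characteristic $p$, then good completion fails over the tensor product $R=\bigotimes_{i\ge1}C^*(B\mathbb{Z}/p;\kappa)$.
\end{theorem}

Heuts asks to what extent ind-conilpotent coalgebras form a full subcategory of all divided power coalgebras \cite[Remark 11.2]{H}. For these operads they do not.

\begin{corollary}\label{cor:duality}
In each of the cases above where good completion fails, nilcompletion and homological completion differ, and the comparison functor
\[
\mathrm{coAlg}^{\mathrm{dp,nil}}_{B\E_n}\longrightarrow\mathrm{coAlg}^{\mathrm{dp}}_{B\E_n}
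\]
is not fully faithful.
\end{corollary}

Both theorems come from a statement about the operads themselves. For a nonempty finite set $S$ put
\[
K_m(S)=B(\tau_m\cO,\cO,\one)(S).
\]
Heuts's criterion \cite[Proposition 13.1]{H} says that $\cO$ has good completion if for each $m$ there is an $N$ such that $K_N(S)\to K_m(S)$ is equivariantly null for all $S$ with $|S|>1$. Throughout the paper we write
\[
k=\F_p,\qquad V=(\mathbb{Z}/p)^r,\qquad d=p^r,\qquad V_+=V\sqcup\{*\}.
\]
We identify $\Sigma_d$ with the permutations of $V$, so that $V\subset\Sigma_d$ as the translations.

\begin{theorem}\label{thm:nonnull}
Let $\cO=\E_n$ with $2\le n\le\infty$, and let $N\ge2$. If $r$ is sufficiently large, then both of the maps
\[
k\otimes K_N(V)\to k\otimes K_1(V),\qquad k\otimes K_N(V_+)\to k\otimes K_2(V_+)
\]
are nonzero in the derived category of $k[V]$-modules.
\end{theorem}

For an operad $\cP$, let $\varphi_N\cP\to\cP$ be the operad freely generated by the part of $\cP$ of arity $\le N$, as in \cite[Section 4]{H}.

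\begin{corollary}\label{cor:generation}
Let $\cP$ be the spectral Lie operad or $\E_n$ with $2\le n<\infty$. For every $N$ and all sufficiently large $r$, the map $(\varphi_N\cP)(p^r)\to\cP(p^r)$ has no equivariant section, even after tensoring with $\F_p$.
\end{corollary}

\begin{remark}
Our counterexample for the commutative operad lives in modules over a cochain algebra. We do not determine whether $\Com$ has good completion in $p$-local spectra. The proof of Theorem \ref{thm:spectra} uses unboundedly many chromatic heights, so it does not settle the question at a fixed height either.
\end{remark}

\section{The tower of a trivial algebra}

In this section we reduce the failure of good completion to the existence of certain homotopy classes. We also treat the rational case and deduce the two corollaries.

The tower of a trivial algebra is given by
\[
t_m\triv X\cong X\oplus\bigoplus_{e\ge2}\bigl(K_m(e)\otimes X^{\otimes e}\bigr)_{h\Sigma_e},
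\]
and $K_m(e)=0$ for $1<e\le m$. For objects $X$ and $Y$ we abbreviate
\[
T_m^d(X,Y)=Y\otimes\bigl(K_m(d+1)\otimes X^{\otimes d}\bigr)_{h\Sigma_d}.
\]

\begin{lemma}\label{lem:criterion}
Let $R$ be a commutative ring spectrum and $F$ a finite spectrum. Suppose that for each $N\ge2$ there are $d\ge1$ and $R$-modules $X_N,Y_N$ such that
\[
\pi_0\bigl(F\otimes T^d_N(X_N,Y_N)\bigr)\to\pi_0\bigl(F\otimes T^d_2(X_N,Y_N)\bigr)
\]
is nonzero. Then for $X=\bigoplus_N(X_N\oplus Y_N)$, the nilcompletion map of $\triv X$ is not an isomorphism after tensoring with $F$.
\end{lemma}

\begin{proof}
Write $T^{(N)}_\bullet$ for the tower $F\otimes T^d_\bullet(X_N,Y_N)$. It is eventually zero. It is also the summand of $F\otimes t_\bullet\triv X$ of degree $d$ in $X_N$ and degree $1$ in $Y_N$. By the Milnor sequence it suffices to show that the tower of groups $G_m=\bigoplus_N\pi_0T^{(N)}_m$, $m\geq 2$, has nonzero $\varprojlim^1$.

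Write $f$ for all transition maps. Choose $a_N\in\pi_0T_N^{(N)}\subset G_N$ with nonzero image in $G_2$. Suppose there are $b_m\in G_m$ with $b_m-f(b_{m+1})=a_m$ for all $m$. Since $T^{(N)}_\bullet$ is eventually zero, the $N$th component of $b_2$ is the image of $a_N$. So $b_2$ has infinitely many nonzero components, which is impossible.
\end{proof}

\begin{proposition}\label{prop:rational}
For $1\le n\le\infty$, the operad $\E_n$ has good completion over every rational commutative ring spectrum.
\end{proposition}

\begin{proof}
This is the argument of \cite[Theorem 13.3]{H} combined with formality. By Heuts's criterion and semisimplicity, it suffices to show that $K_{m+1}(e)\to K_m(e)$ is zero on real homology for $e>1$. Over $\mathbb{R}$ the operad $\E_n$ is formal \cite{LV}, and its homology $\cP$ is a binary Koszul operad \cite{GJ}. Thus $K_m(e)$ is the quotient of the Koszul complex of $\cP$ by the terms in which $\cP$ appears in arity $j>m$. The Koszul complex is exact and its differential raises $j$ by one. So the homology of $K_m(e)$ is concentrated in $j=m$, and the claim follows.
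\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:duality}]
A trivial algebra is always homologically complete \cite[Section 2]{H}, which gives the first claim. Let $\triv X$ fail to be nilcomplete, and let $P$ be a shift of the unit object. Consider maps from the indecomposables of the free algebra on $P$ to the indecomposables of $\triv X$. Among ind-conilpotent coalgebras these form the space $\mathrm{Map}(P,X)$. Among all divided power coalgebras they form $\mathrm{Map}(P,\varprojlim_m t_m\triv X)$, by \cite[Theorem 2.1]{H}. For some $P$ the comparison is therefore not an equivalence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generation}]
Take $\cO=\Com$ in the Lie case and $\cO=\E_n$ otherwise. Up to operadic suspension, $\cP$ is the dual of $B\cO$ \cite{Ching,CS}. Suspension does not affect the statement. The composite
\[
K_N\to K_1=B\cO\to B(\tau_N\cO)
\]
factors through $B(\tau_N\cO,\tau_N\cO,\one)=\one$, so it is null in arities $>1$. By Theorem \ref{thm:nonnull}, the second map therefore has no equivariant retraction mod $p$ in arity $p^r$ for large $r$. By \cite[Proposition 4.2]{H}, that map is $B\cO\to\varphi^NB\cO$, where $\varphi^N$ is the cofree counterpart of $\varphi_N$. All terms are finite spectra, and the dual map is $\varphi_N\cP\to\cP$.
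\end{proof}

We will repeatedly use the following filtration. A right $\cO$-module $M$ is filtered by its submodules $M^{\ge j}$ of arities $\ge j$, and $\cO$ acts trivially on the quotients. Hence for a left module $A$, the object $B(M,\cO,A)(S)$ has a finite decreasing filtration with $j$th quotient
\begin{equation}\label{eq:filtration}
\bigoplus_{|\pi|=j}M(\pi)\otimes\bigotimes_{T\in\pi}B(\one,\cO,A)(T).
\end{equation}
Here $\pi$ runs through the partitions of $S$ into $j$ blocks, and we regard $\pi$ as the set of its blocks.

\section{Localizing away from small subgroups}\label{sec:local}

This section sets up the localizations with which we detect maps. They are instances of those of Benson--Iyengar--Krause \cite{BIK}. Gradings are homological.

Let $\cD$ be the ind-completion of the bounded derived $\infty$-category of finite-dimensional $k[V]$-modules, with the tensor product over $k$. Its unit $k$ is compact and has graded endomorphism ring $H^*(V)$. This ring is free over the polynomial subring generated by the Bocksteins $\beta\chi$ of the characters $\chi\colon V\to k$. The Dickson invariants $c_i$ are defined by
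\[
\prod_\chi(T-\beta\chi)=\sum_{i=0}^r(-1)^{r-i}c_iT^{p^i}.
\]
The sequence $c_0,\ldots,c_{r-1}$ is regular \cite{W}. Let $H\subset V$ have corank $b_0$. The definition shows that $c_i$ restricts to zero on $H$ if $i<b_0$. Otherwise it restricts, up to sign, to the $p^{b_0}$th power of the Dickson invariant $c_{i-b_0}$ of $H$.

For $0\le b<r$ define objects of $\cD$ by
\[
\Gamma_b=\bigotimes_{i=0}^b\mathrm{fib}\bigl(k\to k[c_i^{-1}]\bigr),\qquad L_b=\mathrm{cof}(\Gamma_b\to k).
\]
There are maps $k\to L_b\to L_{b-1}$, and $L_0=k[c_0^{-1}]$. The map $H^*(V)\to\Hom^*(k,L_0)$ is injective. By the restriction formula,
\begin{equation}\label{eq:kill}
L_b\otimes k[V/H]=0\quad\text{whenever $H$ has corank $>b$.}
\end{equation}

\begin{lemma}\label{lem:depth}
Let $\ell<r$. Suppose that $B\in\cD$ has a filtration with at most $\ell$ quotients, each of the form $M[i]$ with $i>0$ and $M$ a finitely generated permutation module. Then $\Hom(B,L_\ell)\to\Hom(B,L_0)$ is zero.
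\end{lemma}

\begin{proof}
By induction on the filtration, it suffices to show that
\[
\Hom(M[i],L_b)\to\Hom(M[i],L_{b-1})
\]
is zero for $1\le b<r$, $i>0$ and $M=k[V/H]$. Let $b_0$ be the corank of $H$. If $b_0\ge b$, the target vanishes by \eqref{eq:kill} and the self-duality of $M$.

Otherwise $c_{b_0},\ldots,c_b$ is a regular sequence on $\Hom^*(M,k)=H^*(H)$, and the earlier $c_i$ act as zero. Hence $\Hom^*(M,\Gamma_{b-1})$ is a shift of the top local cohomology of $H^*(H)$ with respect to $c_{b_0},\ldots,c_{b-1}$. The element $c_b$ acts injectively on it. It follows that $\Hom^*(M,\Gamma_b)\to\Hom^*(M,\Gamma_{b-1})$ is zero. So every class in $\Hom(M[i],L_{b-1})$ coming from $L_b$ lifts to $\Hom(M[i],k)=H^{-i}(H)=0$.
\end{proof}

\section{The little disks operads}\label{sec:disks}

We now prove Theorem \ref{thm:nonnull} for finite $n$, in a sharper form that names a detecting module. In this section $\cO=k\otimes\E_n$ with $2\le n<\infty$, and everything is $k$-linear. Let $\rho$ be the $\Sigma_d$-module $\ker(k[V]\to k)$. Let $(S,m)$ be one of the pairs $(V,1)$ and $(V_+,2)$, so that $m$ is the number of $V$-orbits in $S$.

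\begin{proposition}\label{prop:disks}
Let $N\ge2$ and $d>4N$. There are an even number $q>0$, an integer $s$, and a $\Sigma_d$-equivariant map $\rho^{\otimes q}[s]\to K_N(S)$ whose composite with $K_N(S)\to K_m(S)$ is nonzero, even after restriction to $V$.
\end{proposition}

The idea is to filter $K_m(S)$ so that its top part is separated from the rest by homological degree, and is detected by $L_0$. Consider the right $\Com$-module
\[
M_j=B(\tau_j\cO,\cO,\Com),
\]
with its natural map $\eta\colon\Com\cong B(\cO,\cO,\Com)\to M_j$. By associativity of relative composition products, $K_j\cong B(M_j,\Com,\one)$.

\begin{lemma}\label{lem:M}
\begin{itemize}
\item[(1)] For any finite set $T$, the homology of $M_j(T)$ lies in degrees between $n(|T|-j)$ and $n(|T|-1)$.
\item[(2)] The map $\eta\colon k\to M_m(S)$ becomes an isomorphism after tensoring with $L_0$.
\end{itemize}
\end{lemma}

\begin{proof}
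The cotangent fiber of an augmented $\E_n$-algebra is the $n$-fold desuspension of its reduced $n$-fold bar construction \cite{BM,Francis}. The $n$-fold bar construction of $\mathrm{Sym}(X)$ is $\mathrm{Sym}(X[n])$. Taking multilinear parts gives
\[
B(\one,\cO,\Com)(T)\cong k[n(|T|-1)].
\]
The homology of $\cO(i)$ lies in degrees $0,\ldots,(n-1)(i-1)$. So (1) follows from \eqref{eq:filtration}.

The fiber of $\eta$ is filtered by terms \eqref{eq:filtration} with $M=\cO$ and $|\pi|>m$. The partitions not fixed by $V$ contribute objects induced from proper subgroups. If $\pi$ is fixed, then $V$ acts nontrivially on its set of blocks, since it has only $m$ orbits on $S$. The complex $\cO(\pi)$ is built from finitely many free $\Sigma_\pi$-cells. Over $V$ it is therefore built from modules $k[V/H]$ with $H\ne V$. In both cases $L_0$ kills the contribution, by \eqref{eq:kill}.
\end{proof}

Apply \eqref{eq:filtration} to $K_j=B(M_j,\Com,\one)$. The bottom stage of the filtration is $M_j(S)$, which belongs to the discrete partition. Let $K_j^{+}\to K_j(S)$ be the stage consisting of the partitions with more than $d/p+1$ blocks, and let $K_j^-$ be its cofiber.

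\begin{lemma}\label{lem:plusminus}
\begin{itemize}
\item[(1)] The map $M_m(S)\to K_m^+$ becomes an isomorphism after tensoring with $L_0$.
\item[(2)] The homology of $K_m^-$ lies in degrees $\le(n-1)d/p+d$.
\end{itemize}
\end{lemma}

\begin{proof}
A $V$-invariant partition of $V$ consists of the cosets of a subgroup. An invariant partition of $V_+$ either has one block or has $\{*\}$ as a block. So a nondiscrete invariant partition of $S$ has at most $d/p+1$ blocks. The cofiber of the map in (1) is thus built from objects induced from proper subgroups, which proves (1).

The homology of $B\Com(T)$ lies in degree $|T|-1$. By Lemma \ref{lem:M}(1), a partition with $i$ blocks contributes in degrees at most $n(i-1)+|S|-i$. For $i\le d/p+1$ this gives (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:disks}]
The group $\mathrm{GL}(V)$ acts faithfully on the polynomial subring of $H^*(V)$. By independence of characters, that subring contains a homogeneous element $g\in H^u(V)$ with $\sum_{\sigma\in\mathrm{GL}(V)}\sigma g\ne0$. Let $\mathrm{tr}$ be the transfer from $V$ to $\Sigma_d$. The normalizer of $V$ in $\Sigma_d$ is $V\rtimes\mathrm{GL}(V)$. By the double coset formula, the restriction of $\mathrm{tr}(g)$ to $V$ is $\sum_\sigma\sigma g$ plus transfers from proper subgroups. It is therefore nonzero after inverting $c_0$.

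Choose $s\in\{n(|S|-N),\,n(|S|-N)-1\}$ so that $q=u+s$ is even. Put
\[
Y=\mathrm{cof}(k[V]\to k)^{\otimes q}[-u]\cong\rho^{\otimes q}[s].
\]
There is an evident $\Sigma_d$-map $\iota\colon k[-u]\to Y$. Over $V$ its fiber is a complex of free modules in degrees $\le s-1$. By Lemma \ref{lem:M}(1), this fiber has no nonzero $V$-maps to $M_N(S)$. So $\eta g\colon k[-u]\to M_N(S)$ extends to a $V$-map $y\colon Y\to M_N(S)$. Its transfer is a $\Sigma_d$-map satisfying
\[
\mathrm{tr}(y)\circ\iota=\eta\circ\mathrm{tr}(g).
\]

Now restrict to $V$. By Lemmas \ref{lem:M}(2) and \ref{lem:plusminus}(1), the composite
\[
Y\xrightarrow{\mathrm{tr}(y)}M_N(S)\to M_m(S)\to K_m^+
\]
is nonzero, since its precomposite with $\iota$ is nonzero after tensoring with $L_0$. The inequalities $n\ge2$ and $d>4N$ give $(n-1)(1-1/p)d>nN$, and hence
\[
s\ge n(d-N)-1>(n-1)d/p+d-1.
\]
By Lemma \ref{lem:plusminus}(2) we get $\Hom(Y,K_m^-[-1])=0$. So the composite remains nonzero in $K_m(S)$. It factors through $M_N(S)\to K_N(S)$, which gives the required map.
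\end{proof}

\begin{remark}\label{rmk:free}
The spectra $K_j(S)$ for $\E_n$ are built from finitely many free $\Sigma_S$-cells of nonnegative dimension, because the same is true of the terms of $\E_n$. So homotopy orbits and homotopy fixed points agree for them. Proposition \ref{prop:disks} thus says in particular that
\[
H_s\bigl(\Sigma_d;K_N(V_+)\otimes(\rho^\vee)^{\otimes q}\bigr)\to H_s\bigl(\Sigma_d;K_2(V_+)\otimes(\rho^\vee)^{\otimes q}\bigr)
\]
is nonzero.
\end{remark}

\section{The commutative operad}\label{sec:com}

In this section we prove Theorem \ref{thm:nonnull} for $\cO=k\otimes\Com$. Now each $K_m(S)$ has homology in a single degree, so the previous argument is unavailable. Instead we use that the fixed points of a large subgroup on the partition complex have dimension growing with the rank of the subgroup.

\subsection{Complexes of permutation modules}

Let $\cP(V)$ be the homotopy category of bounded complexes of finitely generated permutation $k[V]$-modules. It maps to $\cD$. For $H\subset V$, the \emph{Brauer quotient} $\Psi^HM$ is the quotient of $M^H$ by the transfers from proper subgroups of $H$. It satisfies $\Psi^Hk[U]=k[U^H]$. On permutation modules it commutes with tensor products and duals, and it sends the chains of a $V$-complex to the chains of the $H$-fixed points. The following is well known (see Bouc \cite{Bouc} and Balmer--Gallauer \cite{BG}).

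\begin{lemma}\label{lem:brauer}
Let $A,Z\in\cP(V)$. Suppose that $A$ is concentrated in degrees $\le c$, and that $\Psi^HZ$ has no homology in degrees $\le c$ for any $H$. Then $\Hom(A,Z)=0$.
\end{lemma}

\begin{proof}
Let $M\to M'$ be a map of permutation modules that is surjective on all Brauer quotients. By induction on $|H|$, it is surjective on $H$-fixed points for all $H$. Since $\Hom(k[V/H],M)=M^H$, it splits. Its kernel is a permutation module, because the $k[V/H]$ are indecomposable. Applying this repeatedly to the lowest differential shows that $Z$ is homotopy equivalent to a complex in degrees $>c$.
\end{proof}

\subsection{Partition complexes}

Order partitions by refinement, with least element $\hat0$ and greatest element $\hat1$. The normalized bar complex $K_m(S)$ has as a basis the chains
\[
\hat0=\pi_0<\cdots<\pi_i\qquad\text{with }|\pi_i|\le m.
\]
It is a complex of permutation modules. Filtering by the number of blocks of $\pi_i$ gives quotients $\bigoplus_{|\pi|=j}C(\pi)$, where $C(\pi)$ is spanned by the chains ending at $\pi$. In particular $K_1(S)=C(\hat1)$. The next calculation is essentially due to Arone--Brantner \cite{AB}.

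\begin{lemma}\label{lem:fixed}
Let $H\subset V$ and let $\pi$ be an $H$-invariant partition of $V$. Suppose that $H$ has $t$ orbits on the blocks of $\pi$, with stabilizers $H_1,\ldots,H_t$. Then the homology of $\Psi^HC(\pi)$ is nonzero and concentrated in degree
\[
|V/H|-t+\sum_{i=1}^t\rk H_i.
\]
\end{lemma}

\begin{proof}
The complex $\Psi^HC(\pi)$ is spanned by the chains from bottom to top in the lattice of $H$-invariant refinements of $\pi$. This lattice is a product over the orbits of blocks, and products of lattices give tensor products of complexes. So it suffices to treat the lattice of invariant partitions of a set on which $H$ acts freely with $e$ orbits. We must show that its homology lies in degree $e-1+\rk H$.

This is classical if $H$ is trivial, and it is the Solomon--Tits theorem if $e=1$. Otherwise, consider the complements in the lattice of the partition into $H$-orbits. They are the partitions $\sigma$ whose blocks are permuted freely and transitively, and they form a nonempty antichain. The interval $[\hat0,\sigma]$ is the partition lattice of an $e$-element set, and $[\sigma,\hat1]$ is the subgroup lattice of $H$. The complementation formula of Bj\"orner--Walker \cite{BW} identifies our complex with the sum, over all $\sigma$, of the tensor products of the complexes of these two intervals.
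\end{proof}

Write $K_m=K_m(V)$ and $J=\ker(K_N\to K_1)$. Let $\pi$ have between $2$ and $N$ blocks. Suppose that $H$ preserves $\pi$, is not transitive on its blocks, and has rank $>N$. Then $t\ge2$ and $\rk H_i\ge\rk H-N$. So by Lemma \ref{lem:fixed}, the homology of $\Psi^H(C(\pi)\otimes K_1^\vee[1])$ lies in degree
\begin{equation}\label{eq:estimate}
2-t+\sum_i\rk H_i-\rk H\ \ge\ \rk H-2N.
\end{equation}

\subsection{A factorization lemma}

Say that a complex in $\cP(V)$ has \emph{size} $\le c$ if it is concentrated in degrees between $-c$ and $c$. Call it \emph{$\ell$-positive} if it has size $\le\ell$ and its image in $\cD$ has a filtration as in Lemma \ref{lem:depth}.

Let $\Omega\in\cP(V)$, and put
\[
Z=J\otimes K_1^\vee[1]\otimes\Omega,\qquad Z_\pi=C(\pi)\otimes K_1^\vee[1]\otimes\Omega.
\]
The complex $Z_\pi$ has an action of the stabilizer $V_\pi$. Consider the following condition.
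\begin{itemize}
\item[$(*_\ell)$] Whenever $2\le|\pi|\le N$ and $H\subset V_\pi$ is not transitive on the blocks of $\pi$, the homology of $\Psi^HZ_\pi$ lies in degrees $\ge\ell$.
\end{itemize}

\begin{lemma}\label{lem:factor}
There is a number $\ell$, depending on $N$ but not on $r$ or $\Omega$, with the following property. If $(*_\ell)$ holds, then every map $k\to Z$ in $\cP(V)$ factors through an $\ell$-positive complex.
\end{lemma}

\begin{proof}
Let $Z_{\ge j}\subset Z$ be the subcomplex given by the partitions with at least $j$ blocks. Thus $Z_{\ge2}=Z$ and $Z_{\ge N+1}=0$. We prove the following by downward induction on $j$. For each $c\geq 0$ there is a number $\ell(j,c)$ such that, if $(*_{\ell(j,c)})$ holds, then every map to $Z_{\ge j}$ from a complex of size $\le c$ factors through an $\ell(j,c)$-positive complex. The case $j=N+1$ is trivial.

Let $A$ have size $\le c$. First consider a map from $A$ to the quotient
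\[
Z_j=Z_{\ge j}/Z_{\ge j+1}=\bigoplus_\pi\mathrm{Ind}_{V_\pi}^VZ_\pi,
\]
where $\pi$ runs through orbit representatives. It corresponds to $V_\pi$-maps $A\to Z_\pi$. Put $a=c+1$ and $\ell_1=c+aN+1$, and assume $(*_{\ell_1})$.

Take the unit sphere in the sum of $a$ copies of the reduced real permutation representation on the blocks of $\pi$. Let $P_\pi$ be its cellular chain complex for an equivariant cell structure, and let $Q_\pi=\mathrm{cof}(P_\pi\to k)$. The complex $P_\pi$ lies in degrees $0,\ldots,a(j-1)-1$. If $H$ is transitive on the blocks, then $\Psi^HP_\pi=0$. Together with $(*_{\ell_1})$, this shows that no $\Psi^H(P_\pi^\vee\otimes Z_\pi)$ has homology in degrees $\le c$. Lemma \ref{lem:brauer}, applied to $V_\pi$, gives $\Hom(A\otimes P_\pi,Z_\pi)=0$. So $A\to Z_\pi$ factors through $A\otimes Q_\pi$. Hence $A\to Z_j$ factors through
\[
B''=\bigoplus_\pi\mathrm{Ind}_{V_\pi}^V(A\otimes Q_\pi).
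\]
In the derived category $Q_\pi\cong k[a(j-1)]$, because a $p$-group acts trivially on the mod $p$ homology of a sphere. Filtering $A$ by degree now shows that $B''$ is $\ell_1$-positive.

Next consider a map $\alpha\colon A\to Z_{\ge j}$. Factor its composite to $Z_j$ through $B''$ as above. Let $F$ be the fiber of $A\to B''$, which has size $\le\ell_1+1$. Then $F\to A\to Z_{\ge j}$ lifts to $Z_{\ge j+1}$. By induction, the lift factors through an $\ell_2$-positive complex $B'$, with $\ell_2=\ell(j+1,\ell_1+1)$. So $\alpha$ factors through the homotopy pushout $B$ of $B'\leftarrow F\to A$. There is a triangle $B'\to B\to B''$, so $B$ is $(\ell_1+\ell_2+2)$-positive. We take $\ell(j,c)=\ell_1+\ell_2+2$, and finally $\ell=\ell(2,0)$.
\end{proof}

\subsection{The obstruction}

\begin{proposition}\label{prop:com}
Let $N\ge2$, let $\ell$ be as in Lemma \ref{lem:factor}, and let $r>2\ell+2N$. Then the composite $K_N\to K_1\to K_1\otimes L_\ell$ is nonzero in $\cD$.
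\end{proposition}

\begin{proof}
Let $U$ be the disjoint union of the $V/H$ with $H$ of corank $>\ell$, and put
\[
\Omega=\mathrm{cof}(k[U]\to k)^{\otimes i}.
\]
If $H$ has corank $\le\ell$, then $\Psi^H\Omega=k$. Otherwise the homology of $\Psi^H\Omega$ lies in degree $i$. By \eqref{eq:estimate}, condition $(*_\ell)$ holds once $i$ is large. Also, $k\to\Omega$ becomes an isomorphism after tensoring with $L_\ell$, by \eqref{eq:kill}.

Consider the evaluation map $\mathrm{ev}\colon K_1\otimes K_1^\vee\to k$. By Lemma \ref{lem:fixed}, each $\Psi^HK_1$ has nonzero homology in exactly one degree. So every Brauer quotient of the fiber of $\mathrm{ev}$ has homology only in degree $0$. By Lemma \ref{lem:brauer}, the map $\mathrm{ev}$ has a section $z$ in $\cP(V)$. Let $\partial\colon K_1\to J[1]$ be the connecting map, and let $\alpha$ be the composite
\[
k\xrightarrow{z}K_1\otimes K_1^\vee\xrightarrow{\partial}J\otimes K_1^\vee[1]\longrightarrow Z.
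\]
By Lemma \ref{lem:factor}, $\alpha$ factors through an $\ell$-positive complex.

Suppose that the composite in the statement is zero. Then $K_1\to K_1\otimes L_\ell$ extends along $\partial$. Tensoring the extension with $K_1^\vee$ and evaluating gives a map $J\otimes K_1^\vee[1]\to L_\ell$. It extends to a map $\phi\colon Z\to L_\ell$, because the cofiber of $J\otimes K_1^\vee[1]\to Z$ is dualizable and killed by $L_\ell$. By construction, $\phi\alpha$ is the unit $k\to L_\ell$. Lemma \ref{lem:depth} now shows that the unit $k\to L_0$ is zero. This is absurd, since $c_0$ is not nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonnull}]
For finite $n$ this is Proposition \ref{prop:disks}. For $n=\infty$, the claim about the first map follows from Proposition \ref{prop:com}.

For the second map we may assume $N\ge3$, since the claim for $N$ implies it for smaller values. The chains in which $\{*\}$ is a block of the last partition span a subcomplex $K_{j-1}(V)\subset K_j(V_+)$. The quotient is filtered by complexes induced from the $C(\pi)$ for which the block $T$ containing $*$ is not a singleton. The homology of $B\Com(T)$ is the regular representation of the symmetric group of $T\setminus\{*\}$, as is well known for Lie representations. The group $V_\pi$ acts freely on $T\setminus\{*\}$. So the homology of $C(\pi)$ is a free $k[V_\pi]$-module, and the quotient is killed by $L_\ell$. Thus $K_N(V_+)\to K_2(V_+)$ agrees with $K_{N-1}(V)\to K_1(V)$ after tensoring with $L_\ell$. Proposition \ref{prop:com} applies again.
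\end{proof}

\section{Realizing the obstructions}

It remains to find objects $X$ whose tensor powers contain the coefficients that detect our maps. We do this first over cochain algebras and polynomial rings, and then over the sphere.

\subsection{Cochain algebras and polynomial rings}

\begin{proof}[Proof of Theorem \ref{thm:rings}]
Proposition \ref{prop:rational} shows that (2) implies (1). If $A$ is not rational, then it maps to a field $\kappa$ of some characteristic $p$. So it suffices to prove the last sentence of the theorem. We verify the hypothesis of Lemma \ref{lem:criterion}, with $F$ the sphere spectrum.

Fix $N$ and take $r$ as in Theorem \ref{thm:nonnull}. The compact unit generates $\cD$, so $\cD\cong\Mod_{R_r}$ for $R_r=C^*(BV;k)$ (cf.\ \cite{BeK}). The ring $R$ is the tensor product of $R_r$ with a nonzero $k$-algebra. So base change from $R_r$ to $R$ is injective on homotopy groups, and we may work in $\cD$.

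Let $P\to k\otimes K_N(V_+)$ be a sufficiently long finite segment of a projective resolution over $k[V]$. Its composite to $k\otimes K_2(V_+)$ is still nonzero. Take $X=k[V]$ and $Y=P^\vee$. The $(V\times\Sigma_d)$-module $X^{\otimes d}$ has a summand spanned by the bijections $\{1,\ldots,d\}\to V$. Since $P$ is perfect, maps out of $P$ can be computed in the ordinary derived category of $k[V]$. There the corresponding summand of $(K_m(d+1)\otimes X^{\otimes d})_{h\Sigma_d}$ is $k\otimes K_m(V_+)$. So the tower $\pi_0T^d_m(X,Y)$ has the summand $\Hom(P,k\otimes K_m(V_+))$, and Lemma \ref{lem:criterion} applies.
\end{proof}

From now on $n$ is finite. For given $N$, fix $d$, $q$ and $s$ as in Proposition \ref{prop:disks}, and put $M=(\rho^\vee)^{\otimes q}$. We have $\Lambda^{d-2}\rho\cong\rho^\vee\otimes\mathrm{sgn}$, and $q$ is even, so
\[
M\cong(\Lambda^{d-2}\rho)^{\otimes q}.
\]
This module occurs in Koszul homology. The complex $\Lambda^*(k^d)$, with differential given by contraction with the augmentation, is exact and has cycles $\Lambda^*\rho$. Hence for a nonzero $g\in k[x]$, the homology of the Koszul complex on the constant sequence $(g,\ldots,g)$ of length $d$ is
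\begin{equation}\label{eq:koszul}
\Lambda^*\rho\otimes k[x]/(g).
\end{equation}

This settles the last claim of Theorem \ref{thm:spectra}. Over $R=k[x_1,x_2,\ldots]$, take $X=R/(x_1,\ldots,x_q)$ and $Y=R/(x_{q+1},x_{q+2},\ldots)$. Then $Y\otimes_RX^{\otimes_Rd}$ is a tensor product over $k$ of $q$ Koszul complexes. It splits equivariantly according to the weights in $x_1,\ldots,x_q$. The summand of weight $(d-2,\ldots,d-2)$ is a shift of $M$. After shifting $Y$, Remark \ref{rmk:free} and Lemma \ref{lem:criterion} apply.

\subsection{Spectra}

We imitate this example over $R=MU_{(p)}$, with widely spaced degrees taking the place of the weights. The ring $R_*$ is polynomial over $\mathbb{Z}_{(p)}$. Its generators can be chosen to include classes $v_j$ of degree $2p^j-2$, and we set $v_0=p$. The two units $R_*\to R_*R$ are flat and satisfy
\[
\eta_L(v_j)\equiv\eta_R(v_j)\pmod{v_0,\ldots,v_{j-1}};
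\]
see \cite{Rav}. We write $(R/g)^{[d]}$ for the $d$th tensor power of $R/g$ over $R$, with its $\Sigma_d$-action.

Our first lemma lets us descend from $R$-modules to spectra.

\begin{lemma}\label{lem:retract}
Let $g_j=v_j^{a_j}$ for $0\le j\le h$, where each $a_j$ is a power of $p$ that is sufficiently large in terms of $a_0,\ldots,a_{j-1}$. Put $W=R/g_0\otimes_R\cdots\otimes_RR/g_h$. Then $W$ is a retract of the extended $R$-module $R\otimes W$.
\end{lemma}

\begin{proof}
Modulo $\eta_R(g_0),\ldots,\eta_R(g_{j-1})$, the ideal $(v_0,\ldots,v_{j-1})R_*R$ is nilpotent, and for $j>0$ it contains $p$. So $\eta_L(g_j)\equiv\eta_R(g_j)$ modulo these elements, once $a_j$ is a large power of $p$. Thus each $\eta_L(g_j)$ vanishes in
\[
\pi_*(R\otimes W)=R_*R/(\eta_R(g_0),\ldots,\eta_R(g_h)),
\]
and the unit $R\to R\otimes W$ extends over each $R/g_j$.

Each $R/g_j$ has a unital product \cite[Proposition 3.1]{Str}. Hence so do $W$ and the $R$-module $R\otimes W$. Multiplying the extensions gives an $R$-linear map $W\to R\otimes W$ that preserves the unit. Its composite with the action map $R\otimes W\to W$ is the identity on the cyclic module $\pi_*W$.
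\end{proof}

This forces us to kill every $v_j$ with $j\le h$, whereas we want to use only a sparse set of them. The second lemma shows that the others do no harm.

\begin{lemma}\label{lem:split}
Let $g\in R_*$ be homogeneous, and let $K$ be a $\Sigma_d$-spectrum built from finitely many free cells. For all sufficiently large $a$, the map
\[
K\otimes R/g\longrightarrow K\otimes R/g\otimes_R(R/g^a)^{[d]}
\]
has an equivariant $R$-linear retraction.
\end{lemma}

\begin{proof}
Let $I_a$ be the fiber of $R\to(R/g^a)^{[d]}$. The maps $R/g^{a+1}\to R/g^a$ make the $I_a$ into a tower over $R$. The cell filtration of $I_a$ has $d$ quotients, each a sum of shifts of $R$. On each quotient, $I_{a+2}\to I_a$ is multiplication by a positive power of $g^2$. Since $g^2$ is null on $R/g$, the map
\[
R/g\otimes_RI_{a+2d}\to R/g\otimes_RI_a
\]
is null after forgetting the action. It therefore becomes equivariantly null after tensoring with a free cell. A composite of sufficiently many such maps is then null after tensoring with $K$. So $K\otimes R/g\otimes_RI_a\to K\otimes R/g$ is null for large $a$.
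\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectra}]
Fix $N$, and let $d$, $q$, $s$ and $M$ be as above. Choose $w$ so that the spectra $K_N(V_+)$ and $K_2(V_+)$ have their free $\Sigma_d$-cells in dimensions between $0$ and $w$. Then $0\le s\le w$.

We choose $g_j=v_j^{a_j}$ for $j=0,1,2,\ldots$ in turn. Call $j$ \emph{active} if
\[
|v_j|>w+2+d+\sum_{i<j\text{ active}}d\,(|g_i|+1).
\]
In particular $0$ is not active. Take each $a_j$ large enough for Lemma \ref{lem:retract}. If $j$ is not active, also take it large enough for Lemma \ref{lem:split} with $g=v_j$ and $K=K_2(V_+)$. Stop at the $q$th active index $h$, and let $W$ be as in Lemma \ref{lem:retract}.

Let $Y$ be the tensor product over $R$ of the modules $R/x$, where $x$ runs through $p$ and all polynomial generators except the active $v_j$. So $\pi_*Y$ is the polynomial ring over $k$ on the active $v_j$. Define $\Sigma_d$-equivariant $R$-modules
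\[
Z=Y\otimes_R\bigotimes_{j\text{ active}}(R/g_j)^{[d]},\qquad Z'=Y\otimes_R\bigotimes_{j\le h}(R/g_j)^{[d]},
\]
with all tensor products taken over $R$.

We first compute $\pi_*Z$. The cell filtration gives an equivariant spectral sequence whose $E^1$-page is a tensor product of Koszul complexes. By \eqref{eq:koszul},
\[
E^2=\bigotimes_{j\text{ active}}\bigl(\Lambda^*\rho\otimes k[v_j]/(g_j)\bigr).
\]
In the $j$th factor, the summand $\Lambda^\lambda\rho\cdot v_j^e$ has total degree $(\lambda a_j+e)|v_j|+\lambda$, where $0\le\lambda<d$ and $0\le e<a_j$. These degrees lie between $0$ and $d(|g_j|+1)$, and any two of them differ by at least $|v_j|-d$. By the definition of active indices, summands of $E^2$ with distinct tuples of pairs $(\lambda,e)$ have total degrees more than $w+2$ apart. So the spectral sequence collapses and has no extension problems.

Let $i$ be the degree of the summand with all $\lambda=d-2$ and all $e=0$. Then $\pi_iZ\cong M$ as a $\Sigma_d$-module, and $Z$ has no other homotopy within distance $w+2$ of $i$. Let $K$ be either $K_N(V_+)$ or $K_2(V_+)$. The bound on its cells shows that the maps $Z\leftarrow\tau_{\ge i}Z\to\Sigma^iM$ induce isomorphisms
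\[
\pi_{i+s}(K\otimes Z)_{h\Sigma_d}\cong H_s(\Sigma_d;K\otimes M),
\]
compatibly with the map between the two choices of $K$. By Remark \ref{rmk:free}, the map
\begin{equation}\label{eq:final}
\pi_{i+s}\bigl(K_N(V_+)\otimes Z\bigr)_{h\Sigma_d}\to\pi_{i+s}\bigl(K_2(V_+)\otimes Z\bigr)_{h\Sigma_d}
\end{equation}
is nonzero.

For each inactive $j$, the module $Y$ has $R/v_j$ as a tensor factor. Applying Lemma \ref{lem:split} once for each such $j\le h$ shows that $K_2(V_+)\otimes Z\to K_2(V_+)\otimes Z'$ has an equivariant retraction. So \eqref{eq:final} is also nonzero with $Z'$ in place of $Z$. By Lemma \ref{lem:retract}, $Z'$ is an equivariant retract of
\[
Y\otimes_R(R\otimes W)^{\otimes_Rd}\cong Y\otimes W^{\otimes d},
\]
where the tensor products on the right are over the sphere. Hence the map $T^d_N(W,Y)\to T^d_2(W,Y)$, formed in spectra, is nonzero on $\pi_{i+s}$.

Finally, $Y$ has the factor $R/p$, so $Y\cong\mathbb{S}/p\otimes Y'$ for a $p$-local spectrum $Y'$. Lemma \ref{lem:criterion} now applies over the sphere, with $F=\mathbb{S}/p$, $X_N=W$ and $Y_N=\Sigma^{-i-s}Y'$. It produces a $p$-local spectrum $X$ as in the theorem. Localization and completion at $p$ do not change the tower $t_\bullet\triv X$ mod $p$, and reduction mod $p$ commutes with limits. So good completion fails in all three $\infty$-categories.
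\end{proof}

\end{document}
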